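\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\def\E{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\ve{\varepsilon}
\def\ux{\underline{x}}
\def\hp{\widehat{p}}
\def\hh{\widehat{h}}
\def\hu{\widehat{u}}

\begin{document}

\title{Counting good truth assignments by averaging over signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Montanari and Shah showed that the log-partition function of a random $k$-SAT
formula can be approximated in deterministic polynomial time, at inverse
temperatures up to a small power of the number of variables, when the clause
density is below $\alpha_*(k)\sim 2k^{-1}\log k$. We give a short proof that
needs no Gibbs uniqueness, no limiting random tree and no interpolation in the
temperature. It consists of a count of paths and one induction, in which
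averaging over the sign of each literal gains a factor $1/2$. The proof works
for every $k\ge2$ and every density below $2^{k-1}/(k(k-1))$, a range that
strictly contains the original one.
\end{abstract}

\section{Introduction}

\noindent{\bf Setup and Problem Statement.}
Fix $k\ge2$ and a density $\alpha>0$. The random $k$-SAT formula
$F=C_1\wedge\dots\wedge C_M$ on $N\ge k$ boolean variables has
$M=\lfloor\alpha N\rfloor$ independent clauses. Each clause chooses a uniform
set of $k$ variables, and gives each of them an independent fair \emph{sign}
(negated or not). For any formula $G$ on these variables, let $E_G(\ux)$ count
the clauses violated by $\ux\in\{0,1\}^N$. At inverse temperature
$\beta\in[0,\infty)$, the partition function and Boltzmann distribution are
\[
Z(G)=\sum_{\ux\in\{0,1\}^N}e^{-\beta E_G(\ux)}\,,\qquad
\mu_G(\ux)=\frac{e^{-\beta E_G(\ux)}}{Z(G)}\,.
\]
For large $\beta$, $Z(F)$ is a weighted count of the `good' assignments, those
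violating few clauses. The problem is to compute $\log Z(F)$ with small
relative error, with probability tending to one as $N\to\infty$ (whp).

\vspace{.1in}
\noindent{\bf Related Previous Work.}
Montanari and Shah \cite{MS} solved this problem for $\alpha<\alpha_*(k)$.
They use pure literals to show that the worst boundary condition has vanishing
influence on the root of a Galton--Watson formula. They transfer this to $F$
by a local coupling, deduce that belief propagation estimates the mean energy,
and integrate over $\beta$. Uniqueness was later extended to $\alpha<1$ for
$k=2$ by Achlioptas et al.\ \cite{2SAT}, and beyond $\alpha_*(k)$ for $k\ge3$
by Chatterjee et al.\ \cite{CCG}. Both papers determine the limit of
$N^{-1}\log Z(F)$ at $\beta=\infty$. The cavity arguments of Talagrand
\cite{T01} and Panchenko \cite{P14} treat fixed $\beta$, when $\beta$ or
$\alpha$ is small.

For sufficiently large $k$ and $\beta=\infty$, much more is known. The number
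of solutions itself can be approximated at exponentially large densities
\cite{GGGY,CLW}, and indeed up to condensation \cite{HLY}. Solutions can be
sampled up to the reconstruction threshold \cite{GSZ,WYYZ}. These proofs are
long and do not cover small $k$.

\vspace{.1in}
\noindent{\bf Overview of Results.}
We reprove the main theorem of \cite{MS}, on a larger range of densities. We
insert the clauses one at a time, and estimate the resulting drop in $\log Z$
from a neighborhood of the new clause. The rest of the formula is independent
of the signs in this neighborhood. There is therefore no need to control the
worst boundary condition: it suffices to fix the rest of the formula and then
average over these signs. Lemma~\ref{lemma:Key} does this on an arbitrary
finite tree, and finds that each clause damps the error by $2^{-(k-1)}$. The
expected number of paths grows by a factor at most $k(k-1)\alpha$ per clause,
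so the error decays when $k(k-1)\alpha<2^{k-1}$.

Several ingredients are borrowed. Inserting constraints one at a time is a
standard device \cite{J95}, applied to random $k$-SAT in \cite{CLW,HLY}. Local
estimates of $\log Z$ go back to \cite{BG06,W06}. The identities
(\ref{eq:U}) and (\ref{eq:H}) below are a form of Weitz's recursion
\cite{W06}, adapted to formulas by Liu and Lu \cite{LL}. Sign symmetry is used
to contract log-likelihood ratios on the Galton--Watson tree in \cite{2SAT},
and cancellation over signs is central to \cite{HLY,WYYZ}. What appears to be
new is Lemma~\ref{lemma:Key}, and the order of averaging that proves it.

\vspace{.1in}
\noindent{\bf Organization.}
Section~\ref{sec:Main} states the theorem. Section~\ref{sec:Alg} gives the
algorithm and two lemmas, which Section~\ref{sec:Proof} combines.
Section~\ref{sec:Disc} comments on the scope of the argument.

\section{Preliminaries and Main Result}\label{sec:Main}

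Put
\[
\alpha_0(k)=\frac{2^{k-1}}{k(k-1)}\,,\qquad
\lambda=\frac{\alpha}{\alpha_0(k)}\,,\qquad
\delta=\min\Big\{\frac12\,,\ \frac{\log_2(1/\lambda)}{4k}\Big\}\,.
\]

\begin{thm}\label{thm:Main}
Let $k\ge2$ and $0<\alpha<\alpha_0(k)$, so that $\delta>0$. A deterministic
algorithm computes from $\beta$ and $F$, in $O(N^2)$ operations, a number
$\Phi=\Phi(\beta,F)$ such that
\begin{equation}\label{eq:Additive}
\E\,|\log Z(F)-\Phi|\le 3k^2\alpha\,\beta\,N^{1-\delta}\,.
\end{equation}
Moreover, for every $\ve>0$, the probability that
\begin{equation}\label{eq:Relative}
(1-\ve)\,\Phi\le\log Z(F)\le(1+\ve)\,\Phi
\end{equation}
tends to one as $N\to\infty$, uniformly in $\beta\in[0,N^{\delta/2}]$.
\end{thm}

Theorem 1 of \cite{MS} asserts (\ref{eq:Relative}) for $\beta\le N^{\delta'}$
and some $\delta'>0$, in polynomial time independent of $\ve$, when
$\alpha<\alpha_*(k)$. Here $\alpha_*(k)$ is the first positive solution of
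$\kappa(\alpha)=1$, with
\[
\kappa(\alpha)=k(k-1)\alpha\Big(1-\frac14e^{-k\alpha/2}\Big)
\Big(1-\frac12e^{-k\alpha/2}\Big)^{k-2}\,.
\]
Since $\kappa(0)=0$ and $\kappa(\alpha)\ge\frac32\,\alpha/\alpha_0(k)$, we have
$\alpha_*(k)\le\frac23\alpha_0(k)$. Hence Theorem~\ref{thm:Main} contains that
result for every $k\ge 2$. For $k=2,3,4$ the values
$\alpha_*\approx0.582,\,0.293,\,0.217$ become $\alpha_0=1,\,2/3,\,2/3$.

As in \cite{MS}, passing from additive to relative error uses the fact that
$F$ is satisfiable. Chv\'atal and Reed \cite{CR} proved that $F$ is
satisfiable whp if $k=2$ and $\alpha<1$, or if $k\ge3$ and $\alpha<2^k/(4k)$.
This covers all $\alpha<\alpha_0(k)$. It is the only result that we quote
without proof, and (\ref{eq:Additive}) does not depend on it.

\section{Algorithm and Key Lemmas}\label{sec:Alg}

\subsection{Algorithm}

We allow formulas with repeated clauses and with clauses of any length. The
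variables within a clause are distinct, and the empty clause is always
violated. To \emph{fix} a variable in $G$ is to delete the clauses that its
value satisfies and to erase it from the others. On the remaining variables,
this has the effect of conditioning $\mu_G$ on that value. The \emph{factor
graph} of $G$ joins each clause to the variables it contains; unused variables
are omitted. We call $G$ a \emph{tree} if this graph is one.

Define the cost of a clause $C$ and the log-likelihood ratio of a variable $y$
by
\[
u(C;G)=\log\frac{Z(G)}{Z(G\wedge C)}\in[0,\beta]\,,\qquad
h(y;G)=\log\frac{\mu_G(y=1)}{\mu_G(y=0)}\,.
\]
Each can be expressed through the other, for any $G$. Let
$C=z_1\vee\dots\vee z_\ell$, and obtain $G_i$ from $G$ by fixing the literals
$z_1,\dots,z_{i-1}$ to be false. With $c=1-e^{-\beta}$, the chain rule for the
probability that $C$ is violated gives
\begin{equation}\label{eq:U}
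u(C;G)=-\log(1-c\,p_1\cdots p_\ell)\,,\qquad
p_i=\mu_{G_i}(z_i\text{ is false})\in(0,1)\,.
\end{equation}
Next let $D_1,\dots,D_d$ be the clauses of $G$ containing $y$, and let
$G^\circ$ be the rest of $G$. Let $\sigma_j=-1$ if $y$ is negated in $D_j$ and
$\sigma_j=1$ otherwise, and let $D_j'$ be $D_j$ with $y$ erased. Fixing $y=1$
leaves $G^\circ$ and the $D_j'$ with $\sigma_j=-1$. Fixing $y=0$ leaves
$G^\circ$ and the $D'_j$ with $\sigma_j=1$. Adding these clauses to $G^\circ$
one at a time, we get
\begin{equation}\label{eq:H}
h(y;G)=\sum_{j=1}^d\sigma_j\,
u\Big(D_j'\,;\ G^\circ\wedge\bigwedge_{l<j,\ \sigma_l=\sigma_j}D_l'\Big)\,.
\end{equation}
Components of the factor graph that do not meet $C$ (respectively $y$) have no
effect on $u$ (respectively $h$). So if $C\wedge G$ is a tree, each quantity on
the right of (\ref{eq:U}) and (\ref{eq:H}) involves only its own subtree, and
one sweep from the leaves computes $u(C;G)$ in linear time. This is belief
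propagation.

Now write $F_m=C_1\wedge\dots\wedge C_m$ and $u_m=u(C_m;F_{m-1})$, so that
\begin{equation}\label{eq:Telescope}
\log Z(F)=N\log2-\sum_{m=1}^Mu_m\,.
\end{equation}
An \emph{$s$-path} from $C_m$ is a self-avoiding path
$C_m=D_0,v_1,D_1,\dots,v_s,D_s$ in the factor graph of $F_m$. Set
$r=\lfloor(\log_2N)/(4k)\rfloor$, and let $T_m$ consist of the clauses reached
by $s$-paths from $C_m$ with $1\le s\le r$. The algorithm returns
\begin{equation}\label{eq:Output}
\Phi=N\log2-\sum_{m=1}^M\hu_m\,,\qquad
\hu_m=\begin{cases}u(C_m;T_m)&\text{if $C_m\wedge T_m$ is a tree,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
Each term takes one breadth-first search and one sweep, for a total of
$O(N^2)$ operations.\footnote{We count real arithmetic operations, including
$\exp$ and $\log$. Each step of the sweep is $1$-Lipschitz in each incoming
$u$ or $h$, so rounding errors at worst add up.}

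\subsection{Key Lemmas}

The first lemma bounds the effect of an arbitrary formula $R$ on a tree with
random signs. We write $\deg_R(v)$ for the number of clauses of $R$ that
contain $v$.

\begin{lemma}\label{lemma:Key}
Let $C\wedge T$ be a tree with a fixed factor graph and independent fair
signs, where $C$ has length $\ell$ and the clauses of $T$ have length $k$. For
a variable $v$ of this tree, let $t(v)$ be the number of clauses of $T$ on the
path from $C$ to $v$. Then, for every fixed formula $R$,
\[
\E\,\big|u(C;T\wedge R)-u(C;T)\big|\le
\beta\,2^{-\ell}\sum_{v}2^{-(k-1)t(v)}\deg_R(v)\,,
\]
where the sum is over the variables of the tree.
\end{lemma}

\begin{proof}
We use induction on the number of clauses of $T$. Let
$C=z_1\vee\dots\vee z_\ell$, and let $y_i$ be the variable of $z_i$. Let $T_i$
be the branch of $T$ hanging from $y_i$, possibly empty, and let $V_i$ consist
of $y_i$ and the variables of $T_i$. Define $G_i$ and $p_i$ as in (\ref{eq:U})
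for $G=T\wedge R$, and put
\[
\hp_i=\mu_{T_i}(z_i\text{ is false})\,,\quad h_i=h(y_i;G_i)\,,\quad
\hh_i=h(y_i;T_i)\,,\quad
B_i=\beta\sum_{v\in V_i}2^{-(k-1)t(v)}\deg_R(v)\,.
\]
The bound to be proved is $2^{-\ell}\sum_iB_i$.

\medskip
\emph{Step 1: one branch.} Let $\E_i$ denote the average over the signs in
$T_i$ alone. We claim that, for every choice of the other signs,
\begin{equation}\label{eq:Branch}
\E_i\,|h_i-\hh_i|\le B_i\,.
\end{equation}
Indeed, $G_i=T_i\wedge R_i$, where $R_i$ does not depend on the signs in
$T_i$. Also $\deg_{R_i}\le\deg_R$ on $V_i$, because the other branches avoid
$V_i$ and fixing variables cannot increase a degree. Expand both $h_i$ and
$\hh_i$ by (\ref{eq:H}). The clauses of $R_i$ containing $y_i$ contribute to
$h_i$ only, by at most $\beta\deg_R(y_i)$ in absolute value. This is the term
$v=y_i$ of $B_i$. If $T_i$ is empty there is nothing else to bound, so the
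induction needs no separate base case.

Consider a clause $D$ of $T_i$ that contains $y_i$, with sign $\sigma$, and let
$S$ consist of the clauses of $T_i$ below $D$. Then $D$ contributes
$\sigma\,u(D';S)$ to $\hh_i$, and $\sigma\,u(D';S\wedge R')$ to $h_i$. Here
$R'$ is made of other clauses of $G_i$, some with $y_i$ erased. It does not
depend on the signs in the tree $D'\wedge S$, and $\deg_{R'}\le\deg_R$ on the
variables of that tree. By induction, the two contributions differ in mean
absolute value by at most
\[
\beta\,2^{-(k-1)}\sum_{v\text{ in }D'\wedge S}2^{-(k-1)(t(v)-1)}\deg_R(v)\,.
\]
Summing over $D$ gives the remaining terms of $B_i$, and proves
(\ref{eq:Branch}).

\medskip
\emph{Step 2: the root clause.} The branches have no common variables, so
$u(C;T)=-\log(1-c\,\hp_1\cdots\hp_\ell)$. For $A\in[0,1]$, the derivative of
$p\mapsto-\log(1-cAp)$ on $(0,1)$ lies between $0$ and $A/(1-p)$. Replacing
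$p_1,p_2,\dots$ in (\ref{eq:U}) by $\hp_1,\hp_2,\dots$, one at a time and in
this order, therefore gives
\begin{equation}\label{eq:Hybrid}
\big|u(C;T\wedge R)-u(C;T)\big|\le\sum_{i=1}^\ell
\hp_1\cdots\hp_{i-1}\,\Big|\log\frac{1-p_i}{1-\hp_i}\Big|\,
p_{i+1}\cdots p_\ell\,.
\end{equation}
Flipping the sign of $z_j$ turns $p_j$ into $1-p_j$ and $\hp_j$ into
$1-\hp_j$. It changes no $p_l$ with $l<j$ and no $\hp_l$ with $l\neq j$. We
average the $i$-th term of (\ref{eq:Hybrid}) in the following order.
\begin{enumerate}
\item Average over the signs of $z_\ell,z_{\ell-1},\dots,z_{i+1}$, in turn.
Each of $p_\ell,p_{\ell-1},\dots,p_{i+1}$ becomes $\frac12$.
\item Average over the sign of $z_i$. The middle factor becomes
\[
\frac12\Big|\log\frac{1-p_i}{1-\hp_i}\Big|+
\frac12\Big|\log\frac{p_i}{\hp_i}\Big|=\frac12\,|h_i-\hh_i|\,,
\]
since the two logarithms have opposite signs.
\item Apply $\E_i$. The product $\hp_1\cdots\hp_{i-1}$ does not depend on the
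signs in $T_i$, so by (\ref{eq:Branch}) we may replace $|h_i-\hh_i|$ by the
constant $B_i$.
\item Average over the signs of $z_1,\dots,z_{i-1}$. Each of
$\hp_1,\dots,\hp_{i-1}$ becomes $\frac12$.
\end{enumerate}
The $i$-th term thus has expectation at most $2^{-\ell}B_i$, as required.
\end{proof}

The second lemma is a first moment count.

\begin{lemma}\label{lemma:Paths}
Let $\alpha<\alpha_0(k)$ and $1\le m\le M$. For $s\ge1$, let $n_s$ be the
number of $s$-paths from $C_m$. Then
\[
\E\,n_s\le2\,(2^{k-1}\lambda)^s\,,\qquad
\prob\{C_m\wedge T_m\text{ is not a tree}\}\le2k^2N^{-1/2}\,.
\]
\end{lemma}

\begin{proof}
Choose the indices of $D_1,\dots,D_s$, in at most $M^s$ ways, and reveal
$D_0,\dots,D_s$ in order. There are $k$ choices for $v_1$ and at most $k-1$
for each later $v_j$. The clause $D_j$ contains $v_j$ with probability $k/N$.
Hence $\E\,n_s\le k(k-1)^{s-1}(k\alpha)^s\le2(2^{k-1}\lambda)^s$.

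Call an $s$-path \emph{closed} if $D_s$ shares a variable other than $v_s$
with one of $D_0,\dots,D_{s-1}$. In the count above, this requirement costs a
further factor at most $ks\,(k-1)/(N-1)\le k^2s/N$.

If $C_m\wedge T_m$ is not a tree, take a breadth-first spanning tree of it
rooted at $C_m$, and an edge outside the spanning tree, joining a clause $D$
to a variable $v$. Walk down from $C_m$ to $D$, cross to $v$, and climb
towards the root until some vertex is repeated. The descent and the climb each
meet at most $r$ clauses of $T_m$. Up to its last new clause, this walk is a
closed $s$-path with $1\le s\le2r$. Using $\lambda<1$ and $2s\le2^s$, the
expected number of such paths is at most
\[
\sum_{s=1}^{2r}2\cdot2^{(k-1)s}\,\frac{k^2s}{N}\le
\frac{k^2}{N}\sum_{s=1}^{2r}2^{ks}\le\frac{2k^2\,2^{2kr}}{N}\le
\frac{2k^2}{\sqrt N}\,.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:Main}}\label{sec:Proof}

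Fix $m$ and condition on the factor graph of $F_m$; the signs remain
independent and fair. If $C_m\wedge T_m$ is not a tree, we use
$|u_m-\hu_m|\le\beta$. If it is a tree, write $F_{m-1}=T_m\wedge R$ and
condition also on the signs in $R$. By the definition of $T_m$, a variable $v$
of the tree can occur in $R$ only if $t(v)=r$. Each such occurrence extends
the tree path from $C_m$ to $v$ to a different $(r+1)$-path. So
Lemma~\ref{lemma:Key} bounds the conditional mean of $|u_m-\hu_m|$ by
$\beta\,2^{-k-(k-1)r}\,n_{r+1}$. By Lemma~\ref{lemma:Paths} and the choice of
$r$ and $\delta$,
\[
\E\,|u_m-\hu_m|\le\beta\,\big(\lambda^{r+1}+2k^2N^{-1/2}\big)
\le3k^2\beta N^{-\delta}\,.
\]
Summing over $m$ and comparing (\ref{eq:Telescope}) with (\ref{eq:Output})
proves (\ref{eq:Additive}).

If $\beta\le N^{\delta/2}$, Markov's inequality now gives
$|\log Z(F)-\Phi|\le N^{1-\delta/4}$, except with probability at most
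$3k^2\alpha N^{-\delta/4}$. It remains to see that $\log Z(F)$ is of order
$N$. Let $W$ be the number of variables that occur in no clause. Then
$\E\,W=N(1-k/N)^M\sim e^{-k\alpha}N$. Two given variables are both unused with
probability at most $(1-k/N)^{2M}$, so ${\rm Var}\,W\le N$, and
$W\ge e^{-k\alpha}N/2$ whp. By \cite{CR}, $F$ also has a solution whp. Varying
the unused variables in that solution shows that $Z(F)\ge2^W$ for every
$\beta$. On these events $\Phi/\log Z(F)=1+O(N^{-\delta/4})$, which implies
(\ref{eq:Relative}) for large $N$.\qed

\section{Discussion and Future Work}\label{sec:Disc}

Montanari and Shah also locate the uniqueness threshold, at
$(2+o(1))k^{-1}\log k$. We neither use nor reprove that separate result. For
large $k$, Theorem~\ref{thm:Main} holds far beyond this threshold, and the
reason is the order of quantifiers. Uniqueness lets the boundary condition
depend on the signs in the tree, whereas the formula $R$ in
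Lemma~\ref{lemma:Key} is chosen before them.

For $k=2$ the range $\alpha<1$ reaches the satisfiability threshold. For
$k\ge3$ we do not expect $\alpha_0(k)$ to be optimal. Like the theorem of
\cite{MS}, ours stops short of $\beta=\infty$, since we bound the cost of a
single clause by $\beta$. It would be interesting to have an equally short
treatment of that case.

\begin{thebibliography}{99}

\bibitem{MS} A.~Montanari and D.~Shah, ``Counting good truth assignments of
random $k$-SAT formulae'', Proceedings of SODA, 2007.

\bibitem{2SAT} D.~Achlioptas, A.~Coja-Oghlan, M.~Hahn-Klimroth, J.~Lee,
N.~M\"uller, M.~Penschuck and G.~Zhou, ``The random 2-SAT partition
function'', arXiv:2002.03690.

\bibitem{CCG} A.~Chatterjee, A.~Coja-Oghlan, C.~Greenhill, V.~Pfenninger,
M.~Rolvien, P.~Zakharov and K.~Zampetakis, ``The random $k$-SAT Gibbs
uniqueness threshold revisited'', arXiv:2506.01359.

\bibitem{T01} M.~Talagrand, ``The high temperature case for the random $K$-sat
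problem'', Probability Theory and Related Fields 119 (2001), 187--212.

\bibitem{P14} D.~Panchenko, ``On the replica symmetric solution of the $K$-sat
model'', arXiv:1304.6052.

\bibitem{GGGY} A.~Galanis, L.~A.~Goldberg, H.~Guo and K.~Yang, ``Counting
solutions to random CNF formulas'', arXiv:1911.07020.

\bibitem{CLW} Z.~Chen, A.~Lonkar, C.~Wang, K.~Yang and Y.~Yin, ``Counting
random $k$-SAT near the satisfiability threshold'', arXiv:2411.02980.

\bibitem{HLY} K.~He, Z.~Li and K.~Yang, ``Condensation and counting in random
$k$-SAT'', arXiv:2612.43793.

\bibitem{GSZ} A.~Galanis, D.~\v{S}tefankovi\v{c} and X.~Zhang, ``Sampling
solutions of random $k$-SAT up to the reconstruction threshold'',
arXiv:2612.35227.

\bibitem{WYYZ} C.~Wang, Y.~Yin, Y.~Yu and Y.~Zhang, ``Single-site Glauber
dynamics samples solutions of random $k$-SAT up to reconstruction'',
arXiv:2612.37672.

\bibitem{J95} M.~Jerrum, ``A very simple algorithm for estimating the number
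of $k$-colorings of a low-degree graph'', Random Structures and Algorithms 7
(1995), 157--165.

\bibitem{BG06} A.~Bandyopadhyay and D.~Gamarnik, ``Counting without sampling.
New algorithms for enumeration problems using statistical physics'',
Proceedings of SODA, 2006.

\bibitem{W06} D.~Weitz, ``Counting independent sets up to the tree
threshold'', Proceedings of STOC, 2006.

\bibitem{LL} J.~Liu and P.~Lu, ``FPTAS for counting monotone CNF'',
arXiv:1311.3728.

\bibitem{CR} V.~Chv\'atal and B.~Reed, ``Mick gets some (the odds are on his
side)'', Proceedings of FOCS, 1992, 620--627.

\end{thebibliography}
\end{document}
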